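# Sharp boundary regularity for Stokes and Navier–Stokes flows with the Navier boundary condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** For each $q>1$, Chen, Liang and Tsai constructed a finite energy Stokes flow in the half space, with Navier boundary condition and bounded gradient, whose Hessian is not in $L^q$ near the wall. We determine the exact regularity available without pressure assumptions, near any smooth wall and in any dimension. Bounded Stokes and Navier–Stokes flows are Lipschitz in space, and their Hessians lie in the Lorentz space $L^{1,2}$. Both statements are optimal. We construct finite energy Navier–Stokes flows with continuous gradient whose Hessian lies in no $L^{1,s}$ with $s<2$, and is not integrable in space at almost every time. Such singularities are possible exactly when the friction differs from twice the shape operator of the wall.

## 1. Results

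### 1.1 Setting

Let $\Omega\subset\mathbb R^n$, $n\ge2$, be a smooth domain with outer normal $\nu$ and shape operator $S\tau=\partial_\tau\nu$. Let $d(x)$ be the distance to $\partial\Omega$, and $\bar x$ the nearest boundary point when $d(x)$ is small. For a smooth real function $\alpha$ on $\partial\Omega$, put
$$\mathcal Nu=[2(\mathbb Du)\nu+\alpha u]_{\tan},\qquad B=\alpha\,\mathrm{Id}-2S,$$
where $\mathbb Du$ is the symmetric gradient. The symmetric tensor $B$ acts on tangent vectors.

Let $U$ be bounded and open, $\Gamma=\partial\Omega\cap U$, $I=(t_0,T)$ and $Q=(\Omega\cap U)\times I$. For tangential data $b$, consider
$$\begin{gathered}\partial_tu-\Delta u+\nabla p=f+\operatorname{div}F,\quad \operatorname{div}u=0\quad\text{in }Q,\\ u\cdot\nu=0,\quad \mathcal Nu+[F\nu]_{\tan}=b\quad\text{on }\Gamma\times I.\end{gathered}\tag{S}$$
Following [2], $u\in L^1(Q)$ is a *very weak solution* if $\int_Qu\cdot\nabla\psi=0$ for all $\psi\in C_c^\infty(U\times I)$, and
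$$-\int_Qu\cdot(\partial_t+\Delta)\Phi=\int_Q(f\cdot\Phi-F:\nabla\Phi)+\int_{\Gamma\times I}b\cdot\Phi\tag{1.1}$$
for all *admissible* $\Phi$. These are the solenoidal fields in $C_c^\infty((\overline\Omega\cap U)\times I)$ with $\Phi\cdot\nu=0$ and $\mathcal N\Phi=0$ on $\Gamma$. The Navier–Stokes equations are the case $f=b=0$, $F=-u\otimes u$.

We write $L^rL^q$ for $L^r_tL^q_x$, and $H^*$ for the decreasing rearrangement of $|H|$. The Lorentz quasinorms are $\|H\|_{L^{1,s}}^s=\int_0^\infty(\tau H^*(\tau))^s\,d\tau/\tau$. Thus $L^1\subset L^{1,s}\subset L^{1,2}$ for $1\le s\le2$.

### 1.2 Previous results

For the no-slip condition, the failure of local boundary smoothing was found by Kang [6]. It was developed by Seregin–Šverák [7], Chang–Kang [8] and Kang–Lai–Lai–Tsai [9]. For the Navier condition, the best results known to me are the following.

* **Counterexamples.** For $\Omega=\mathbb R^n_+$, $\alpha>0$ and each $q>1$, Chen–Liang–Tsai [1, Theorem 1.2] give a finite energy Stokes flow with $u,\nabla u\in L^\infty$ and $\nabla^2u\notin L^q$ locally. Their proof excludes $q=1$. Their Navier–Stokes example [1, Theorem 1.3] has infinite energy.
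* **Gradient estimates.** The same authors bound $\nabla u$ by $u$ locally in $L^rL^q$, $1<q,r<\infty$. They treat very weak solutions near flat walls [2], and solutions with $\nabla u\in L^1$ near $C^{1,1}$ walls [3]. The very weak case for curved walls is left open in [3, comment (ii) on Theorem 1.2].
* **Hessian estimates.** These hold if the pressure is in $L^rL^q$ [2, 3, 5]. Pressure-free estimates are due to Dong–Kim–Phan [4] for flat walls with $\alpha=0$ (see also [2]), and to Dong–Kwon [5] for curved walls when, in our notation, $B=0$.

### 1.3 New results

**Theorem 1 (singular flows).** Let $\Omega$ be a bounded smooth domain, or $\mathbb R^n_+$ with $\alpha$ constant. Let $\Sigma\subset\partial\Omega$ be nonempty and relatively open, $0<T<\infty$ and $\lambda\in\{0,1\}$. Let $(c_j)_{j\ge1}\in\ell^2$ be nonnegative. There are $h\in C_c^\infty(\Sigma)$, $g\in C([0,T])$ and a weak solution $u\in L^\infty L^2\cap L^2H^1$ of
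$$\begin{gathered}\partial_tu+\lambda u\cdot\nabla u-\Delta u+\nabla p=0,\quad\operatorname{div}u=0\quad\text{in }\Omega\times(0,T),\\ u\cdot\nu=g(t)h(x),\quad\mathcal Nu=0\quad\text{on }\partial\Omega,\qquad u(\cdot,0)=0,\end{gathered}$$
such that $u$ and $\nabla u$ are bounded and continuous on $\overline\Omega\times[0,T]$, and the following holds.

Let $x_0\in\partial\Omega\setminus\overline\Sigma$ be any point with $B(x_0)\neq0$. Let $O$ be the intersection of $\Omega$ with any ball centred at $x_0$, and let $I'\subset(0,T)$ be any nonempty open interval. Then for all large $j$,
$$\int_{I'}\int_{O\cap\{2^{-j}<d<2^{1-j}\}}|\nabla^2u|\ge c_j,\tag{1.2}$$
$$(1_{O\times I'}\nabla^2u)^*(2^{-j})\ge2^jc_j,\tag{1.3}$$
$$\sup\{|\nabla u(x,t)-\nabla u(x',t)|:\ x,x'\in O,\ |x-x'|\le2^{-j},\ t\in I'\}\ge c_j.\tag{1.4}$$
If $\sum c_j=\infty$, then also $\nabla^2u(\cdot,t)\notin L^1(O)$ for almost every $t\in(0,T)$.

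With $c_j=j^{-1/2}/\log(j+1)$, (1.3) gives $\nabla^2u\notin L^{1,s}(O\times I')$ for every $s<2$. In the half space $B=\alpha\,\mathrm{Id}$, so Theorem 1 contains [1, Theorem 1.2]. It reaches and passes the endpoint $q=1$, and it covers finite energy Navier–Stokes flows and curved walls. As in [1], the flow is driven by a distant flux that is rough in time, and the pressure is only a distribution.

The next theorem shows that nothing worse can happen. Define the one-dimensional heat layer
$$\mathcal K\beta(y,t)=\int_0^\infty K(y,s)\beta(t-s)\,ds,\qquad K(y,s)=\frac{y\,e^{-y^2/4s}}{2\sqrt\pi\,s^{3/2}},\quad y>0.$$
A boundary variable in $\beta$ is treated as a parameter. Fix $U'\Subset U$ and $t_0<t_1<t_2<T$, and set $Q'=(\Omega\cap U')\times(t_2,T)$. For $1<q,r<\infty$ let
$$M_{q,r}=\|u\|_{L^rL^q(Q)}+\|f\|_{L^rL^q(Q)}+\|F\|_{L^rL^q(Q)}+\|b\|_{L^r(I;C^2(\Gamma))}.$$

**Theorem 2 (regularity without pressure).** Let $u$ be a very weak solution of (S). In (b)–(d) assume $F=0$. Each assertion holds whenever the right side of its estimate is finite, with constants independent of $u$ and the data.

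**(a)** $\|\nabla u\|_{L^rL^q(Q')}\le CM_{q,r}$.

**(b)** Put $\beta=1_{(t_1,T)}(Bu-b)$ on $\Gamma$. For some $\delta>0$ independent of $u$ and the data, we have in $Q'$
$$\partial_i\partial_ju=1_{\{d<\delta\}}\,(\nu_i\nu_j)(\bar x)\,(\partial_y\mathcal K\beta)(\bar x,d(x),t)+R_{ij},\qquad\|R\|_{L^rL^q(Q')}\le CM_{q,r}.$$

**(c)** $\|d^{1/2}\nabla^2u\|_{L^2(Q')}+\|\nabla^2u\|_{L^{1,2}(Q')}\le CM_{2,2}$.

**(d)** If $q_0>1$ and $n+2<q<\infty$, then
$$\|u\|_{L^\infty(Q')}+\|\nabla u\|_{L^\infty(Q')}\le C\big(\|u\|_{L^\infty L^{q_0}(Q)}+\|f\|_{L^q(Q)}+\|b\|_{L^\infty(I;C^2(\Gamma))}\big).$$
If moreover $b$ is continuous and $u$ is continuous up to $\Gamma\times I$, then so is $\nabla u$.

Part (a) settles, for smooth walls, the case left open in [3]. By (c) and Cauchy–Schwarz, the integrals of $|\nabla^2u|$ over the dyadic layers of $Q'$ always form an $\ell^2$ sequence. So do the numbers $2^{-j}(1_{Q'}\nabla^2u)^*(2^{-j})$. Thus $\ell^2$ is the exact threshold in (1.2) and (1.3). By (1.4), no modulus of continuity for $\nabla u$ can be added to (d).

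**Corollary 3.** Every very weak Navier–Stokes solution $u\in L^\infty(Q)$ satisfies $\nabla u\in L^\infty(Q')$ and $\nabla^2u\in L^{1,2}(Q')$.

*Proof.* By (a), $\nabla u\in L^q$ locally up to $\Gamma$ for all $q<\infty$. Since $u\cdot\nu=0$, integration by parts replaces $F=-u\otimes u$ by $f=-u\cdot\nabla u$. Apply (c) and (d). ∎

**Corollary 4 (dichotomy).** Let $\Omega$ be as in Theorem 1, with $\partial\Omega\not\subset\overline U$. For very weak solutions of (S) with $f=F=b=0$, the following are equivalent.

1. $B\equiv0$ on $\Gamma$.
2. $\|\nabla^2u\|_{L^rL^q(Q')}\le C\|u\|_{L^rL^q(Q)}$ for every $Q'$ and all $1<q,r<\infty$.
3. Every solution with $u,\nabla u\in C(\overline Q)$ has $\nabla^2u\in L^1(Q')$ for every $Q'$.

*Proof.* Theorem 2(b) gives 1⇒2; as an a priori estimate this implication is due to [4, 5]. The implication 2⇒3 is trivial. For 3⇒1, use Theorem 1 with $\lambda=0$, $c_j=1/j$ and $\overline\Sigma\cap\overline U=\emptyset$. ∎

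For constant $\alpha\ge0$, condition 1 says that $\nu-\alpha x/2$ is locally constant on $\Gamma$. The only such walls are flat ones with $\alpha=0$, and spherical ones of radius $2/\alpha$ with the fluid inside. In particular, curvature alone permits the singularity when $\alpha=0$.

## 2. Tools

### 2.1 The heat layer

The function $\mathcal K\beta$ solves the heat equation on $y>0$ with boundary value $\beta$. Its Fourier multiplier in time is $e^{-y\sqrt{i\tau}}$, with $\operatorname{Re}\sqrt{i\tau}=\sqrt{|\tau|/2}$. Also $\int_0^\infty K\,ds=1$, and
$$|y^k\partial_y^kK(y,s)|\le Cy(y^2+s)^{-3/2},\qquad k=0,1,2.\tag{2.1}$$
The right side decreases in $s$, and its integral does not depend on $y$. Let $K'(y',y,s)$ be any kernel bounded by it. Minkowski's inequality and the maximal theorem in $t$ give
$$\Big\|\int_0^\infty K'(y',y,s)\beta(y',t-s)\,ds\Big\|_{L^r_tL^\infty_yL^q_{y'}}\le C\|\beta\|_{L^rL^q}.\tag{2.2}$$
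Since $\int_0^\infty\partial_yK\,ds=0$, (2.1) also gives, for any Lebesgue norm in $(y',t)$,
$$\|\partial_y\mathcal K\beta(y)\|\le Cy^{-1/2}\sup_{s>0}s^{-1/4}\|\beta(\cdot-s)-\beta\|.\tag{2.3}$$

### 2.2 Two regularity lemmas

Let $P'\Subset P$ be cubes centred at $0\in\mathbb R^n$. Put $Z=P\times I$ and $Z'=P'\times(t',T)$, where $t'>t_0$. A superscript $+$ denotes the part where $y_n>0$. The indices $\mu,\sigma$ run from $1$ to $n-1$, and $\nabla'=(\partial_\mu)$. Repeated indices are summed, and $(\operatorname{curl}z)_{ij}=\partial_iz_j-\partial_jz_i$.

**Lemma 5.** Let $a(y)$ be a symmetric, uniformly positive, Lipschitz matrix on $P$, and $L=\partial_t+a^{kl}\partial_k\partial_l$. Let $\Lambda\psi=\Lambda^k\partial_k\psi$ with constant vectors $\Lambda^k\in\mathbb R^m$. Suppose $z\in L^rL^q(Z;\mathbb R^m)$ and
$$\Big|\int_Zz\cdot L\Lambda\psi\Big|\le M\|\psi\|_{L^{r'}W^{2,q'}}\qquad\text{for all }\psi\in C_c^\infty(Z).$$
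Then $\|\Lambda^k\cdot\partial_kz\|_{L^rL^q(Z')}\le C(M+\|z\|_{L^rL^q(Z)})$.

*Proof.* Extend $a$ to a bounded matrix on $\mathbb R^n$ with the same properties, and let $h\in C_c^\infty(Z')$. By parabolic maximal regularity [10, 11], the problem $L\psi=h$, $\psi(T)=0$ has a unique solution on $\mathbb R^n\times I$ with
$$\|\partial_t\psi\|_{L^{r'}L^{q'}}+\|\psi\|_{L^{r'}W^{2,q'}}\le C\|h\|_{L^{r'}L^{q'}}.$$
It vanishes near $t=T$. As $a$ is Lipschitz, difference quotients show that $\nabla\psi$ lies in the same regularity class.

Let $\chi$ be a smooth cutoff that equals $1$ on $Z'$ and vanishes near $\partial P$ and near $t=t_0$. By mollification, the hypothesis applies to $\chi\psi$. We have
$$L\Lambda(\chi\psi)=\Lambda h+\Lambda\big(\psi L\chi+2a^{kl}\partial_k\chi\,\partial_l\psi\big)-(\Lambda a^{kl})\,\partial_k\partial_l(\chi\psi).$$
The last two terms are bounded by $C(|\psi|+|\nabla\psi|+|\nabla^2\psi|)$. Hence $|\int z\cdot\Lambda h|\le C(M+\|z\|_{L^rL^q})\|h\|_{L^{r'}L^{q'}}$, and duality finishes the proof. ∎

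To *reflect* a quantity from $P^+$ to $P$ means to extend it oddly in $y_n$ if an odd number of its indices equal $n$, and evenly otherwise.

**Lemma 6.** Let $A$ be symmetric, uniformly positive and Lipschitz on $P$. Suppose $z$, $\zeta=\operatorname{curl}z$ and $m=\operatorname{div}(Az)$ belong to $L^q(P)$.

(i) $\|z\|_{W^{1,q}(P')}\le C(\|z\|_q+\|\zeta\|_q+\|m\|_q)$.

(ii) If $A$ and $z$ are obtained by reflection, $A$ is smooth on $\overline{P^+}$, and $0<\gamma<1$, then
$$\|z\|_{C^{1,\gamma}(P'^+)}\le C\big(\|z\|_q+\|\zeta\|_{C^\gamma(P^+)}+\|m\|_{C^\gamma(P^+)}\big).$$

*Proof.* Test $\partial_jz_k-\partial_kz_j=\zeta_{jk}$ with $A^{ij}\partial_i\psi$. This gives
$$\int z_k\,\partial_j(A^{ij}\partial_i\psi)=-\int E_k^i\,\partial_i\psi,\qquad E^i_k=A^{ij}\zeta_{jk}+\delta_{ik}m-z_j\partial_kA^{ij}.$$
Lemma 5, applied to the time-independent function $z_k$ with $a=A$ and $\Lambda=\partial_l$, yields (i).

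For (ii), iterating (i) with the Sobolev embedding bounds $z$, and hence $E$, in $C^\gamma$ on a smaller half cube. There $\operatorname{div}(A\nabla z_k-E_k)=0$. By parity, on $y_n=0$ the function $z_n$ vanishes and $z_\mu$ satisfies the natural conormal condition. The boundary $C^{1,\gamma}$ estimates for these two scalar problems [12, Chapter 3] give (ii). ∎

## 3. Proof of Theorem 2

The main device is a chart in which the Navier condition on test fields becomes the flat, frictionless one. We can then reflect, as is done for flat walls with $\alpha=0$ in [2, 4]. As in [2, 3], we work with the vorticity, and as in [3] we estimate tangential derivatives first.

By a finite covering, it suffices to work near one point. We treat boundary points and comment on interior points along the way. Cubes and time intervals shrink finitely many times without change of notation.

### Step 0. Coordinates

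Let $\xi(y')$ parametrize $\Gamma$ locally. On a small half cube put
$$X(y)=\xi(y')-\big(y_n+\tfrac12\theta(y')y_n^2\big)\,\nu(\xi(y')),\qquad\theta=(\operatorname{tr}S-\alpha)\circ\xi.$$
Let $G_{ij}=\partial_iX\cdot\partial_jX$, with inverse $G^{ij}$, and let $J=\sqrt{\det G}$. Then $d=y_n+\frac12\theta y_n^2$ and $J=(1+\theta y_n)\det(\mathrm{Id}-dS)\,J(y',0)$. Therefore
$$G_{nn}=G^{nn}=1,\qquad G_{\mu n}=G^{\mu n}=0,\qquad\partial_n\log J=-\alpha\qquad\text{on }y_n=0.\tag{3.1}$$

Represent test fields by the Piola transform $\Phi\circ X=\Phi^i\partial_iX$, where $\Phi^i=\varphi^i/J$. Then $\operatorname{div}\Phi=J^{-1}\partial_i\varphi^i$, and $\Phi\cdot\nu=0$ means $\varphi^n=0$ on $y_n=0$. In that case, on $y_n=0$,
$$2\mathbb D\Phi(\partial_\mu X,\partial_nX)=\Phi^k\partial_kG_{\mu n}+G_{kn}\partial_\mu\Phi^k+G_{\mu k}\partial_n\Phi^k=G_{\mu\sigma}\partial_n\Phi^\sigma.$$
Since $\nu=-\partial_nX$ there, (3.1) gives
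$$\mathcal N\Phi\cdot\partial_\mu X=-G_{\mu\sigma}(\partial_n-\alpha)\Phi^\sigma=-J^{-1}G_{\mu\sigma}\partial_n\varphi^\sigma.$$
So every solenoidal $\varphi\in C_c^\infty(Z)$ with $\varphi^\mu$ even and $\varphi^n$ odd gives an admissible $\Phi$.

Put
$$w_i=(u\circ X)\cdot\partial_iX,\qquad\omega=\operatorname{curl}w,\qquad A^{ij}=JG^{ij},\qquad L=\partial_t+G^{kl}\partial_k\partial_l.$$
We have $u\cdot\Phi\,dx=w\cdot\varphi\,dy$, and the principal part of $\Delta$ is $G^{kl}\partial_k\partial_l$. Extend $b$ constantly in $y_n$, and use $\varphi(y',0)=-\int\partial_n\varphi\,dy_n$ in the boundary term. Then (1.1) becomes
$$\int_{Z^+}w\cdot L\varphi=\int_{Z^+}(Y^0\cdot\varphi+Y^k\cdot\partial_k\varphi).\tag{3.2}$$
Here $Y^0$ is a linear combination of $w,f,F$, and $Y^1,\dots,Y^n$ are linear combinations of $w,F,b$. All coefficients are smooth.

Reflect $w,G,A$ and $Y$. By (3.1), the reflected $G^{kl}$, $A^{kl}$ and their tangential derivatives are Lipschitz on $P$. Symmetrizing the test field shows that (3.2) holds on $Z$ for every solenoidal $\varphi\in C_c^\infty(Z)$. Likewise $\operatorname{div}(Aw)=0$ in $Z$.

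Write $M=M_{q,r}$. We call a linear functional $\ell$ of a test function $\varphi$ *controlled*, and write $\ell\approx0$, if $|\ell(\varphi)|\le CM\|\varphi\|_{L^{r'}W^{1,q'}}$.

### Step 1. Proof of (a)

By (3.2), $\int_Zw\cdot L\varphi\approx0$ for solenoidal $\varphi$. Apply Lemma 5 with the solenoidal fields
$$\Lambda_{ij}\psi=(\partial_i\psi)e_j-(\partial_j\psi)e_i.$$
It gives $\|\omega\|_{L^rL^q}\le CM$. Lemma 6(i) at almost every time then gives $\|\nabla w\|_{L^rL^q}\le CM$.

### Step 2. Tangential derivatives

From now on $F=0$. For solenoidal $\varphi$,
$$\int_Z\partial_\mu w\cdot L\varphi=-\int_Zw\cdot L\partial_\mu\varphi-\int_Z(\partial_\mu G^{kl})\,w\cdot\partial_k\partial_l\varphi.$$
In the first term, use (3.2) and move $\partial_\mu$ onto $Y^k$ for $k\ge1$. In the second, integrate by parts once. Both terms are then controlled, by Step 1. Also $\operatorname{div}(A\partial_\mu w)=-\operatorname{div}((\partial_\mu A)w)$ has $L^rL^q$ norm at most $CM$. Lemmas 5 and 6(i) give
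$$\|\nabla\nabla'w\|_{L^rL^q}\le CM.\tag{3.3}$$
The same two integrations by parts, with $\Lambda_{\mu\sigma}\psi$ in place of $\partial_\mu\varphi$, show that
$$\int_Z\omega_{\mu\sigma}L\psi\approx0\qquad\text{for }\psi\in C_c^\infty(Z).\tag{3.4}$$
We arrange that these bounds hold on the time interval $(t_1,T)$.

Near an interior point no reflection is needed, and all directions count as tangential. There Steps 1 and 2 give $\|u\|_{L^rW^{2,q}}\le CM$.

### Step 3. The boundary layer in the vorticity

For admissible $\Phi$ and tangent $\tau$, differentiating $\Phi\cdot\nu=0$ gives $\nu\cdot\partial_\tau\Phi=-S\Phi\cdot\tau$. This yields the familiar identity
$$\nu_i\tau_j(\operatorname{curl}\Phi)_{ij}=2(\mathbb D\Phi)\nu\cdot\tau-2\nu\cdot\partial_\tau\Phi=-B\Phi\cdot\tau.$$
By Step 1 we may integrate by parts in (1.1), using $\Delta\Phi_j=\partial_i(\operatorname{curl}\Phi)_{ij}$. We get
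$$\int_Q\big(-u\cdot\partial_t\Phi+\tfrac12\operatorname{curl}u:\operatorname{curl}\Phi-f\cdot\Phi\big)+\int_{\Gamma\times I}(Bu-b)\cdot\Phi=0.$$
Set $\beta_\mu=\beta\cdot\partial_\mu\xi$. For test fields supported in $t>t_1$, this implies
$$\Big|\int_{Z^+}\big(-w\cdot\partial_t\varphi+G^{ik}\omega_{ij}\partial_k\varphi^j\big)+\int_{y_n=0}\beta_\sigma\varphi^\sigma\Big|\le C\int_{Z^+}(|\omega|+|f|)|\varphi|.$$

Take $\varphi=\Lambda_{n\mu}\psi$ with $\psi$ odd in $y_n$, and regard each term as a functional of $\psi$.

* The right side is at most $CM\|\psi\|_{L^{r'}W^{1,q'}}$.
* The time term equals $\int\omega_{n\mu}\partial_t\psi$.
* Any term of the form (smooth function)$\cdot\,\omega\,\nabla'\nabla\psi$ is controlled, by (3.3).
* The term $G^{\sigma n}\omega_{\sigma\mu}\partial_n^2\psi$ is controlled, because (3.3) bounds $\nabla\omega_{\sigma\mu}$ and $G^{\sigma n}=0$ on $y_n=0$.

The only remaining volume term is $G^{nn}\omega_{n\mu}\partial_n^2\psi$. Restoring the controlled terms of $L$, we obtain
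$$\int_{Z^+}\omega_{n\mu}L\psi+\int_{y_n=0}\beta_\mu\partial_n\psi\approx0.\tag{3.5}$$

Let $\Theta_\mu=\mathcal K\beta_\mu(y',y_n,t)$. By (3.3) and the trace theorem, $\beta_\mu$ and $\nabla'\beta_\mu$ have $L^rL^q$ norm at most $CM$. By (2.2),
$$\|\,|\Theta|+|\nabla'\Theta|+y_n|\partial_n\Theta|\,\|_{L^rL^q}\le CM.\tag{3.6}$$
The weak form of the heat equation for $\Theta_\mu$ is
$$\int_{Z^+}\Theta_\mu(\partial_t+\partial_n^2)\psi+\int_{y_n=0}\beta_\mu\partial_n\psi=0.$$
Each term of $L-\partial_t-\partial_n^2$ contains a tangential derivative, except $(G^{nn}-1)\partial_n^2$, and $G^{nn}-1=O(y_n)$. So one integration by parts and (3.6) show that $\Theta_\mu$ also satisfies (3.5).

Let $\rho_\mu$ be the odd extension of $\omega_{n\mu}-\Theta_\mu$. Subtracting and symmetrizing gives
$$\int_Z\rho_\mu L\psi\approx0\qquad\text{for all }\psi\in C_c^\infty(Z).\tag{3.7}$$
Lemma 5 with $\Lambda=\partial_k$ gives $\|\nabla\rho_\mu\|_{L^rL^q}\le CM$.

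### Step 4. Proof of (b) and (c)

In $Z^+$ we have $\partial_nw_\mu=\Theta_\mu+\rho_\mu+\partial_\mu w_n$. Hence $\partial_n^2w_\mu-\partial_n\Theta_\mu$ and $y_n\partial_n^2w_\mu$ have $L^rL^q$ norm at most $CM$. So does $\partial_n^2w_n$: differentiate $\operatorname{div}(Aw)=0$ in $y_n$ and use $A^{n\mu}=O(y_n)$.

Since $u=w_k\nabla y_k$, up to an error of norm at most $CM$ we have
$$\partial_{x_i}\partial_{x_j}u=(\partial_{x_i}y_n)(\partial_{x_j}y_n)\,\partial_n\Theta_\mu\,\nabla y_\mu.$$
By (3.6), we may evaluate the factors $\nabla y_k$ at $\bar x$. There $\nabla y_n=-\nu$ and $\beta_\mu\nabla y_\mu=\beta$. Finally $|d-y_n|\le Cy_n^2$, so by (2.1) with $k=2$ the kernel $\partial_yK(d,s)-\partial_yK(y_n,s)$ is allowed in (2.2). We may therefore replace $y_n$ by $d$. This proves (b).

For (c), note that $\int_0^\infty y\,|\sqrt{i\tau}\,e^{-y\sqrt{i\tau}}|^2dy=\frac12$ for $\tau\ne0$. Plancherel's theorem and (b) give $\int_{Q'}d\,|\nabla^2u|^2\le CM_{2,2}^2$.

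Since $|Q'\cap\{d<s\}|\le Cs$, every measurable $E\subset Q'$ satisfies $|E|^2\le C\int_Ed$. Consequently
$$\|\nabla^2u\|_{L^{1,2}(Q')}^2=\int_0^\infty s\,\big|Q'\cap\{|\nabla^2u|>s\}\big|^2ds\le C\int_{Q'}d\,|\nabla^2u|^2.$$

### Step 5. Proof of (d)

Let $N$ be the sum of norms on the right side of (d). Apply (a) with time exponent $q$ and the spatial Sobolev embedding finitely many times. This gives $M_{q,q}\le CN$ on a smaller cylinder, so Steps 1–3 apply with $r=q$.

The functions $\omega_{\mu\sigma}$ and $\rho_\mu$ are bounded in $L^qW^{1,q}$. By (3.4) and (3.7), their time derivatives are bounded in $L^qW^{-1,q}$. After a cutoff we use the trace embedding [13, III.4.10]
$$L^q_tW^{1,q}\cap W^{1,q}_tW^{-1,q}\subset C_tB^{1-2/q}_{q,q}\subset L^\infty_tC^\gamma,\qquad 0<\gamma<1-\tfrac{n+2}q.$$
Thus $\omega_{\mu\sigma}$ and $\rho_\mu$ have $L^\infty C^\gamma$ norm at most $CN$. Also (3.3) and Morrey's inequality give $\|\beta_\mu\|_{L^qC^{1,\gamma}}\le CN$.

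Let $K_0(y,s)=(\pi s)^{-1/2}e^{-y^2/4s}$, so that $\partial_yK_0=-K$. Define
$$W_\mu=-\int_0^\infty K_0(y_n,s)\beta_\mu(y',t-s)\,ds,\qquad W_n=0.$$
Then $\partial_nW_\mu=\Theta_\mu$. For $s\le|I|$, the $C^\gamma_y$ norms of $K_0$ and $y\partial_yK_0$ are at most $Cs^{-(1+\gamma)/2}$, which is in $L^{q'}(0,|I|)$. By Hölder's inequality in time, $W$, $\nabla'W$ and $y_n\partial_nW$ have $L^\infty C^\gamma$ norm at most $CN$.

Put $z=w-W$ and reflect it. In $Z^+$,
$$(\operatorname{curl}z)_{n\mu}=\rho_\mu,\qquad(\operatorname{curl}z)_{\mu\sigma}=\omega_{\mu\sigma}-(\operatorname{curl}W)_{\mu\sigma},\qquad\operatorname{div}(Az)=-\operatorname{div}(AW).$$
All three have $L^\infty C^\gamma$ norm at most $CN$, since $A^{n\mu}/y_n$ is smooth. Also $\|z\|_{L^\infty L^{q_0}}\le CN$. Lemma 6(ii) gives $\|z\|_{L^\infty C^{1,\gamma}}\le CN$ on a smaller half cube, for $t>t'$, where we may arrange $t_1<t'<t_2$.

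It follows that $|w|+|\beta|\le CN$ for $t>t'$. Hence $|\Theta|\le CN$ for $t>t_2$. Indeed, for the times after $t'$ use $\int K\,ds=1$. For earlier times use the $L^qC^{1,\gamma}$ bound on $\beta$ and the boundedness of $K$ for $s\ge t_2-t'$. So $|\nabla w|\le|\nabla z|+|\nabla'W|+|\Theta|\le CN$.

Now suppose $u$ and $b$ are continuous. Then $\Theta$ is continuous up to $y_n=0$. The functions $W$ and $\nabla'W$ are continuous, being time convolutions of $L^{q'}$ and $L^q$ functions. So $z$ is continuous and uniformly $C^{1,\gamma}$ in space, and $\nabla z$ is continuous by interpolation. Hence $\nabla w$ is continuous.

At interior points take $W=0$ and use the interior Schauder estimate. Theorem 2 is proved. ∎

## 4. Proof of Theorem 1

We perturb a potential flow $g(t)\nabla\phi(x)$ of the kind used in Serrin's classical example. Driving a singularity by a distant flux goes back to Kang [6]. Passing to Navier–Stokes by a small perturbation follows [8, 9].

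### 4.1 The time profile

We use Riesz products with imaginary coefficients, a device of Salem and Zygmund [14].

**Lemma 7.** Let $(\eta_j)\in\ell^2$ be positive, with $2^{-1/4}\le\eta_{j+1}/\eta_j\le2^{1/4}$. There is a real, continuous, $2\pi$-periodic function $g$ with $g(0)=0$ such that
$$|\partial_y\mathcal Kg(y,t)|\le C2^j\eta_j\qquad\text{for }2^{-j}\le y\le2^{1-j}.\tag{4.1}$$
Moreover, for some $\kappa_0>0$, the increments $D_j(t)=\mathcal Kg(2^{1-j},t)-\mathcal Kg(2^{-j},t)$ satisfy
$$\liminf_{j\to\infty}\frac1{\eta_j}\int_E|D_j|\,dt\ge\kappa_0|E|\qquad\text{for all bounded measurable }E\subset\mathbb R.\tag{4.2}$$

*Proof.* Split the positive integers into consecutive finite blocks $\mathcal J_k$ so that the numbers $\epsilon_k=(\sum_{j\in\mathcal J_k}\eta_j^2)^{1/2}$ are summable. Define
$$g(t)=\sum_k\epsilon_k\operatorname{Im}\prod_{j\in\mathcal J_k}\Big(1+i\frac{\eta_j}{\epsilon_k}\sin4^jt\Big).$$
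Each product has modulus at most $e^{1/2}$. So the series converges uniformly, and $g(0)=0$.

For $j\in\mathcal J_k$, let $\Pi_j$ be the product of the factors with $l\in\mathcal J_k$ and $l<j$. Telescoping gives $g=\sum_jg_j$, summed by blocks, where
$$g_j=\eta_j\sin(4^jt)\operatorname{Re}\Pi_j,\qquad\|g_j\|_\infty\le2\eta_j.$$
The polynomial $\Pi_j$ has mean $1$ and degree less than $4^j/3$. Hence the frequencies $m$ of $g_j$ satisfy $\frac234^j\le|m|\le\frac434^j$, and $|\hat g(4^j)|=\eta_j/2$. These frequencies are also multiples of $4^{\min\mathcal J_k}$.

*Proof of (4.1).* Let $2^{-j}\le y\le2^{1-j}$. For $l\le j$, Bernstein's inequality and (2.3) give $|\partial_y\mathcal Kg_l|\le C\eta_l2^{(j+l)/2}$. For $l>j$, the reverse Bernstein inequality shows that $g_l$ has a primitive bounded by $C4^{-l}\eta_l$. Since $\int|\partial_s\partial_yK|\,ds=Cy^{-3}$, this gives $|\partial_y\mathcal Kg_l|\le C\eta_l2^{3j-2l}$. Both bounds are at most $C2^j\eta_l2^{-|j-l|/2}$. Sum over $l$, using $\eta_l\le2^{|j-l|/4}\eta_j$.

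*Proof of (4.2).* First let $E$ be an open interval, and take $\zeta\in C_c^\infty(E)$ with $0\le\zeta\le1$. Then
$$\int\zeta e^{-i4^jt}D_j\,dt=\sum_m\hat g(m)\big(e^{-2^{1-j}\sqrt{im}}-e^{-2^{-j}\sqrt{im}}\big)\int\zeta e^{i(m-4^j)t}dt.$$
The term $m=4^j$ has modulus $\kappa_0\eta_j\int\zeta$, where $\kappa_0=\frac12|e^{-2\sqrt i}-e^{-\sqrt i}|>0$.

The other frequencies of $g_j$ have $|\hat g(m)|\le2\eta_j$ and $|m-4^j|\ge4^{\min\mathcal J_k}$, which tends to infinity with $j$. Since $\hat\zeta$ decays rapidly, they contribute $o(\eta_j)$. All remaining frequencies of $g$ have $|m-4^j|\ge4^j/2$, and contribute $O(4^{-j})=o(\eta_j)$.

Letting $\zeta$ increase to $1_E$ proves (4.2) for intervals, and hence for finite unions of intervals. By (4.1), $|D_j|\le C\eta_j$, so approximation in measure gives the general case. ∎

### 4.2 The spatial profile

For $h\in C_c^\infty(\Sigma)$ of mean zero, let $\phi_h$ be the harmonic function with $\partial_\nu\phi_h=h$. In the half space we take the single layer potential, for which $\nabla^k\phi_h=O(|x|^{1-n-k})$ at infinity.

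**Lemma 8.** There is such an $h$ for which $B\nabla\phi_h\neq0$ on a dense subset of $\{B\ne0\}\setminus\overline\Sigma$.

*Proof.* Fix a nonempty open patch $\Sigma_0\Subset\Sigma$. Let $\mathcal E$ be the Fréchet space of smooth mean-zero functions supported in $\overline{\Sigma_0}$. Fix $x_1\in\partial\Omega\setminus\overline\Sigma$ and a tangent vector $\tau\neq0$ at $x_1$. We claim that the continuous functional $h\mapsto\tau\cdot\nabla\phi_h(x_1)$ is nonzero on $\mathcal E$.

This functional equals $\int_{\partial\Omega}\Psi h$, where $\Psi$ is the derivative of the Neumann function with respect to its pole, at $x_1$ in the direction $\tau$. So it vanishes only if $\Psi$ is constant on $\Sigma_0$.

In the half space, $\Psi(x)$ is a nonzero multiple of $\tau\cdot(x-x_1)/|x-x_1|^n$, which is not constant on $\Sigma_0$.

In a bounded domain, $\Psi$ is harmonic and smooth on $\overline\Omega\setminus\{x_1\}$, with $\partial_\nu\Psi=0$ away from $x_1$. It satisfies
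$$-\int_\Omega\Psi\Delta\psi=\tau\cdot\nabla\psi(x_1)\qquad\text{for smooth }\psi\text{ with }\partial_\nu\psi=0.$$
This identity shows that $\Psi$ is not constant in $\Omega$. By uniqueness in the Cauchy problem for harmonic functions, it is not constant on $\Sigma_0$. The claim follows.

Now take a countable dense set $\{x_m\}$ in $\{B\ne0\}\setminus\overline\Sigma$, and nonzero vectors $\tau_m$ in the range of $B(x_m)$. By Baire's theorem, some $h\in\mathcal E$ has $\tau_m\cdot\nabla\phi_h(x_m)\ne0$ for all $m$. Since $B$ is symmetric, $B\nabla\phi_h(x_m)\ne0$. ∎

### 4.3 Construction of the flow

Choose positive $N_j\to\infty$ with $(N_jc_j)\in\ell^2$, and put
$$\eta_j=\sum_{l\ge1}2^{-|j-l|/4}(N_lc_l+2^{-l}).$$
This sequence satisfies the hypotheses of Lemma 7, and $c_j=o(\eta_j)$. Take $g$ from Lemma 7 and $\phi=\phi_h$ from Lemma 8.

Let $V$ be the space of solenoidal $H^1(\Omega)$ fields tangent to $\partial\Omega$, and put
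$$\mathfrak a(v,\Phi)=2\int_\Omega\mathbb Dv:\mathbb D\Phi+\int_{\partial\Omega}\alpha\,v\cdot\Phi.$$
By the Korn and trace inequalities, $\mathfrak a$ is coercive on $V$ after adding a multiple of the $L^2$ product. For square integrable $f$ and $b$, Lions' theorem therefore gives a unique $v\in L^2V\cap H^1V^*\subset C([0,T];L^2)$ with
$$\langle\partial_tv,\Phi\rangle+\mathfrak a(v,\Phi)=\int_\Omega f\cdot\Phi+\int_{\partial\Omega}b\cdot\Phi\quad(\Phi\in V),\qquad v(0)=0.\tag{4.3}$$

Extend $v,f,b$ by zero to $t<0$. Then $v$ is a very weak solution of (S) in every cylinder. Let $\mathcal X=L^\infty W^{1,\infty}\cap L^\infty L^2\cap L^2H^1$. The energy estimate and Theorem 2(d) with $q_0=2$ give
$$\|v\|_{\mathcal X}\le C\big(\|f\|_{L^2\cap L^\infty}+\|b\|_{L^2\cap L^\infty C^2}\big).$$
In the half space, the local constants are uniform by translation invariance.

We also have $\|u\cdot\nabla u'\|_{L^2\cap L^\infty}\le C\|u\|_{\mathcal X}\|u'\|_{\mathcal X}$ and $g\nabla\phi\in\mathcal X$. So for small $\varepsilon>0$, the contraction principle gives $v\in\mathcal X$ solving (4.3) with
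$$u=\varepsilon g\nabla\phi+v,\qquad f=-\lambda u\cdot\nabla u,\qquad b=-\varepsilon g\,\mathcal N(\nabla\phi).$$
For $\Phi\in V$, integration by parts gives $\int_\Omega\nabla\phi\cdot\Phi=0$ and $\mathfrak a(\nabla\phi,\Phi)=\int_{\partial\Omega}\mathcal N(\nabla\phi)\cdot\Phi$. Therefore
$$\frac{d}{dt}\int_\Omega u\cdot\Phi+\mathfrak a(u,\Phi)+\lambda\int_\Omega(u\cdot\nabla u)\cdot\Phi=0,\qquad u\cdot\nu=\varepsilon gh,\qquad u(0)=0.$$
This is the weak form of the problem in Theorem 1, with $\varepsilon$ absorbed into $h$.

Since $v\in C([0,T];L^2)\cap L^\infty W^{1,\infty}$, it is continuous. By Theorem 2(d), so is $\nabla v$. Hence $u$ and $\nabla u$ are bounded and continuous. To include $t=T$, run the construction on a longer time interval.

### 4.4 The singularity

Fix $x_0$, $O$ and $I'$ as in the theorem. Below, $\kappa$ denotes positive constants independent of $j$. By Lemma 8, there is a small patch $\Gamma_0\Subset\partial\Omega\setminus\overline\Sigma$ on which $|B\nabla\phi|\ge\kappa$, and whose collar $O_0=\{\bar x\in\Gamma_0,\ d<\delta\}$ lies in $O$ for small $\delta$.

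Near $\Gamma_0$, the zero extension of $u$ solves (S) on $(-1,T)$ with $b=0$ and bounded $f$. Apply Theorem 2(b) with $q=r=2$ and $t_2<0$. Here
$$\beta=\varepsilon1_{\{t>0\}}\,g\,B\nabla\phi+Bv.$$

We first show that the term $Bv$ is negligible. Integrating
$$\|v(t)-v(t-s)\|_2^2=\int_{t-s}^t\langle\partial_\tau v(\tau),v(t)-v(t-s)\rangle\,d\tau$$
over $t\in(0,T)$ gives $\|v-v(\cdot-s)\|_{L^2L^2}^2\le Cs$. The trace inequality $\|z\|_{L^2(\partial\Omega)}^2\le C\|z\|_2\|z\|_{H^1}$ then gives
$$\|v-v(\cdot-s)\|_{L^2(\partial\Omega\times(0,T))}\le Cs^{1/4}.$$
By (2.3), $\|\partial_y\mathcal K(Bv)(y)\|_{L^2(\Gamma_0\times(0,T))}\le Cy^{-1/2}$. So this term belongs to $L^{3/2}(O_0\times(0,T))$.

By (2.1), $|\partial_y\mathcal K(1_{\{t<0\}}g)|\le Ct^{-1/2}$ for $t>0$, which is also in $L^{3/2}$. We conclude that
$$\partial_k\partial_lu=\mathcal H_{kl}+R'_{kl},\qquad\mathcal H_{kl}=\varepsilon\,(\nu_k\nu_l\,B\nabla\phi)(\bar x)\,\partial_y\mathcal Kg(d,t),\qquad R'\in L^{3/2}(O_0\times(0,T)).\tag{4.4}$$

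Let $E_j=(O_0\cap\{2^{-j}<d<2^{1-j}\})\times I'$. For large $j$, its measure is comparable to $2^{-j}$. Lemma 7, Hölder's inequality and $\eta_j\ge\kappa2^{-j/4}$ give
$$\sup_{E_j}|\mathcal H|\le C2^j\eta_j,\qquad\int_{E_j}|\mathcal H|\ge\kappa\eta_j,\qquad\int_{E_j}|R'|\le C2^{-j/3}=o(\eta_j).\tag{4.5}$$

*Proof of (1.2).* This follows from (4.5), because $c_j=o(\eta_j)$.

*Proof of (1.3).* The first two bounds in (4.5) imply that $|\mathcal H|\ge\kappa2^j\eta_j$ on a subset of $E_j$ of measure at least $\kappa2^{-j}$. By the third bound and Chebyshev's inequality, the same holds for $|\nabla^2u|$, with a smaller $\kappa$. So for a fixed integer $m$ and all large $j$,
$$(1_{O\times I'}\nabla^2u)^*(2^{-j-m})\ge\kappa2^j\eta_j.$$
Replace $j$ by $j-m$, and use $\eta_{j-m}\ge2^{-m/4}\eta_j$ and $c_j=o(\eta_j)$.

*Proof of (1.4).* Contract (4.4) with $\nu_k\nu_l$ and integrate along normals from $d=2^{-j}$ to $d=2^{1-j}$. The increment of $-(\nu\cdot\nabla)u$ equals $\varepsilon D_j(t)B\nabla\phi(\bar x)$, up to an error whose $L^1(\Gamma_0\times I')$ norm is $o(\eta_j)$. By (4.2), the supremum of this increment is at least $\kappa\eta_j$, which exceeds $c_j$ for large $j$.

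*Almost every time.* Suppose $\sum c_j=\infty$, so that $\sum\eta_j=\infty$. Suppose also that $\nabla^2u(\cdot,t)\in L^1(O)$ for a set of times of positive measure. By (4.4), for almost all of these times $\int_0^\delta|\partial_y\mathcal Kg(y,t)|\,dy<\infty$, and hence $\sum_j|D_j(t)|<\infty$. This sum is then bounded on some set $E$ of positive measure. So $\sum_j\int_E|D_j|<\infty$, which contradicts (4.2). Theorem 1 is proved. ∎
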